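# Delimited control with many Σ-answers, induction and dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilik extended minimal predicate logic with shift and reset for one fixed Σ-formula. His system proves Double-negation Shift, and evaluating its proofs gives the disjunction and existence properties. We remove the restriction to one formula, and add arithmetic in all finite types and dependent choice at all types. We prove subject reduction, progress and termination for the resulting calculus. Evaluation yields the disjunction and existence properties, and a continuous existence property for proofs with a function parameter. The calculus proves exactly the theorems of $\mathrm{HA}^\omega+\mathrm{RDC}+\mathrm{DNS}+\mathrm{MP}$.

## 1. Introduction

Double-negation Shift (DNS) is the schema $\forall x\neg\neg A\to\neg\neg\forall xA$. Markov's principle (MP) is $\neg\neg T\to T$ for Σ-formulas $T$. For such a $T$, with $x$ not free in $T$, put

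$$\mathrm{DNS}_T:\qquad \forall x\,((A\to T)\to T)\to((\forall xA)\to T)\to T .$$

### Previous results

Herbelin [2] gave a constructive predicate logic proving MP, with derivations annotated by a context of Σ-formulas. Ilik's $\mathrm{MQC}^+$ [1] proves $\mathrm{DNS}_T$. It has subject reduction, progress, normalisation, and the disjunction and existence properties. It permits only one formula $T$, fixed globally. That paper leaves three problems:

- to treat arithmetic [1, §5.1];
- to compute with proofs that use countable choice [1, §5.2];
- to prove the same properties with a context of Σ-formulas [1, §5.3].

Arithmetic matters here. In pure predicate logic no Σ-formula is provable, since each is false when all predicates are empty. Thus evaluating a closed proof of $\mathrm{MQC}^+$ never executes a control operator.

The closest later results known to me are the following.

- Ilik and Nakata [3] add $\mathrm{HA}^\omega$ and unique countable choice as axioms, still for one closed Σ-formula. Choice enters their proof term as an axiom constant.
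- Ilik [4] presents a realizability interpretation with choice at all types, but with the shift rule restricted to a class of $\Sigma_2$-formulas.
- Aschieri and Manighetti [5] treat MP in first-order logic and arithmetic. Manighetti [6] asks for an extension to DNS.
- Herbelin [7] computes with dependent choice using control and lazy streams, and Miquey [8] proves normalisation for a variant. See also the recent programs of Ariola, Downen and Herbelin [9]. The systems of [7, 8] are classical and lack the disjunction property.
- Bar recursion interprets DNS over the natural numbers [10, 11]. Coquand and Spiwack [12] prove strong normalisation for a type theory with such a constant.

### The new result

We solve Ilik's three problems in one calculus, $\mathrm{DC}^+$. Its judgments carry any finite set of Σ-formulas, which may have free variables. It includes induction and relativised dependent choice for all sorts and formulas:

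$$\mathrm{RDC}:\quad \forall x\,\big(B(x)\to\exists y\,(B(y)\wedge A(x,y))\big)\to\forall x\,\big(B(x)\to\exists f\,\forall n\,A((x::f)\,n,\ f\,n)\big).$$

Here $x::f$ is the sequence $x,f0,f1,\dots$.

**Main Theorem.**

1. The theorems of $\mathrm{DC}^+$ are exactly those of $\mathrm{HA}^\omega+\mathrm{RDC}+\mathrm{DNS}+\mathrm{MP}$, with DNS at all sorts. They include every $\mathrm{DNS}_T$, countable choice, and every $\Pi^0_2$-theorem of classical analysis $\mathrm{PA}^\omega+\mathrm{RDC}$.
2. Reduction in $\mathrm{DC}^+$ is deterministic and computable, and extends Ilik's reduction of closed proofs. It satisfies subject reduction and progress, and it terminates on every well-typed term.
3. Evaluating a closed proof of $A\vee B$ yields a closed proof of $A$ or of $B$. Evaluating a closed proof of $\exists x\,A(x)$, with $x$ of base sort, yields a numeral or closed first-order term $d$ and a closed proof of $A(d)$.
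4. Evaluating a closed proof of $\forall g^{N\to N}\exists n^N A(g,n)$ yields a computable well-founded tree of finite sequences of numbers, in which each inner node has all its immediate successors. At each leaf $(m_1,\dots,m_l)$ it yields a numeral $n$ and a closed proof of $\forall g\,A(m_1::\dots::m_l::g,\ n)$.

Bare disjunction and existence properties for axiomatic theories are traditionally proved by slash or realizability arguments (see [18]). The point here, as in [1], is that the witnesses and their proofs come from reducing the given proof. There is no unbounded search and no axiom without a reduction rule. In particular, the derivation of open induction in [3] becomes a closed, terminating program.

**Sources of the ideas.** Commands come from Parigot [14], and were used for multiple prompts by Downen and Ariola [15]. Choice as a lazy stream comes from [11, 7]. The termination proof uses orthogonality in Krivine's style [17], and infinite terms as in Tait [13] and [11].

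Two design choices make these fit together. First, a shift captures only a pure context, and only first-order data leave a delimiter. Second, a choice sequence is unfolded by substitution, so no store or dependent elimination is needed. The metatheory is ZFC.

## 2. The calculus

### Terms and formulas

The sorts are $\rho::=N\mid I\mid\rho\times\rho\mid\rho\to\rho$. The *base sorts* are $N$, for numbers, and $I$, which carries an arbitrary first-order signature. The sort $I$ is included so that predicate logic is a fragment.

Individuals and proofs share one syntax:

$$\begin{aligned}
e::={}&x\mid\lambda x.e\mid e\,e\mid K(e,\dots,e)\mid\mathsf{let}\,(x,y)=e\ \mathsf{in}\ e\mid\mathsf{case}(e,x.e,y.e)\\
&\mid\mathsf{rec}(e,e,e)\mid\mathsf{subst}(e,e)\mid\mathsf{efq}\,e\\
&\mid\mathsf{ans}_T\,e\mid\#_T\,e\mid\mathcal S_Tk.e\mid\nu_{V,V,V}(f,u).e\\
V::={}&x\mid\lambda x.e\mid K(V,\dots,V).
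\end{aligned}$$

The constructors $K$ are $0$, successor $\mathsf s$, the function symbols of $I$, pairing, $\iota_1$, $\iota_2$, $\mathsf{refl}$, and the binary constructor $::$. The operator $\mathcal S$ binds $k$, and $\nu$ binds $f,u$ in its body. We call $V,W$ *values*. *Data* $D$ are closed terms built only from constructors other than $::$. Projections $\pi_i$ are defined using $\mathsf{let}$.

The *contractions* are

$$\begin{array}{ll}
(\lambda x.e)V\rhd e[V/x] & \mathsf{let}\,(x,y)=(V,W)\ \mathsf{in}\ e\rhd e[V/x,W/y]\\
\mathsf{subst}(\mathsf{refl},e)\rhd e&\mathsf{case}(\iota_iV,x_1.e_1,x_2.e_2)\rhd e_i[V/x_i]\\
\mathsf{rec}(0,e,e')\rhd e&\mathsf{rec}(\mathsf sV,e,e')\rhd e'\,V\,\mathsf{rec}(V,e,e')\\
(V::W)\,0\rhd V&(V::W)(\mathsf sV')\rhd W\,V'.
\end{array}$$

*Individuals* $t$ are the well-sorted terms of Gödel's System T with products, over the given signature. We give $t::g$ the sort $N\to\rho$ when $t:\rho$ and $g:N\to\rho$. Individuals contain no proofs, control operators or $\nu$.

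*Conversion* of individuals is the congruence generated by the contractions, with arbitrary individuals in place of values. This rewriting system is orthogonal. It terminates because $::$ is simulated by $\mathsf{rec}$ in System T. Hence conversion is decidable.

Formulas are built from equations at sort $N$ and predicate atoms, using $\wedge,\vee,\to,\forall,\exists$. Put $\bot:=(0=\mathsf s0)$. A *Σ-formula* $T,U$ is built from atoms using $\wedge$, $\vee$, and $\exists$ over base sorts. **We identify convertible formulas**, and represent them by their normal forms.

### Typing

A judgment has the form $\Gamma\vdash_\Delta e:J$. The context $\Gamma$ declares individual and proof variables, $\Delta$ is a finite set of Σ-formulas, and $J$ is a formula or the symbol $\mathsf{cmd}$. A *command*, that is, a term of type $\mathsf{cmd}$, is to produce a proof of some member of $\Delta$.

All free variables of a judgment must be declared in $\Gamma$. Variables added in a premise are fresh, so they do not occur in $\Gamma$, $\Delta$ or the conclusion. In the following standard rules, the unchanged $\Gamma,\Delta$ are omitted.

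| Premises | Conclusion |
|---|---|
| $(a:A)\in\Gamma$ | $a:A$ |
| $a:A\vdash p:B$ | $\lambda a.p:A\to B$ |
| $p:A\to B$; $q:A$ | $pq:B$ |
| $x:\rho\vdash p:A(x)$ | $\lambda x.p:\forall x^\rho A(x)$ |
| $p:\forall x^\rho A(x)$; $t:\rho$ | $pt:A(t)$ |
| $p:A$; $q:B$ | $(p,q):A\wedge B$ |
| $t:\rho$; $p:A(t)$ | $(t,p):\exists x^\rho A(x)$ |
| $p:A\wedge B$; $a:A,b:B\vdash e:J$ | $\mathsf{let}\,(a,b)=p\ \mathsf{in}\ e:J$ |
| $p:\exists x^\rho A$; $x:\rho,a:A\vdash e:J$ | $\mathsf{let}\,(x,a)=p\ \mathsf{in}\ e:J$ |
| $p:A_i$ | $\iota_ip:A_1\vee A_2$ |
| $p:A_1\vee A_2$; $a_i:A_i\vdash e_i:J$ for $i=1,2$ | $\mathsf{case}(p,a_1.e_1,a_2.e_2):J$ |
| $t:N$ | $\mathsf{refl}:t=t$ |
| $p:t=t'$; $q:A(t)$ | $\mathsf{subst}(p,q):A(t')$ |
| $p:\bot$ | $\mathsf{efq}\,p:A$ |
| $t:N$; $p:A(0)$; $q:\forall n(A(n)\to A(\mathsf sn))$ | $\mathsf{rec}(t,p,q):A(t)$ |
| $p:A(0)$; $q:\forall nA(\mathsf sn)$ | $p::q:\forall nA(n)$ |

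The control rules are

$$\frac{\Gamma\vdash_\Delta p:T\quad T\in\Delta}{\Gamma\vdash_\Delta\mathsf{ans}_Tp:\mathsf{cmd}}\qquad
\frac{\Gamma\vdash_{\Delta\cup\{T\}}c:\mathsf{cmd}}{\Gamma\vdash_\Delta\#_Tc:T}\qquad
\frac{\Gamma,k:A\to T\vdash_\Delta c:\mathsf{cmd}\quad T\in\Delta}{\Gamma\vdash_\Delta\mathcal S_Tk.c:A}.$$

The choice rule, for values $t,b,h$ and with $\Gamma,\Delta$ unchanged, is

$$\frac{\begin{array}{c}t:\rho\qquad b:B(t)\qquad h:\forall x^\rho\big(B(x)\to\exists y^\rho(B(y)\wedge A(x,y))\big)\\
f:N\to\rho,\ \ u:\forall n\,A((t::f)\,n,\ f\,n)\ \vdash\ e:J\end{array}}{\nu_{t,b,h}(f,u).e:J}.$$

It is RDC followed by existential elimination. Conversely, taking $t,b,h$ to be variables and $e=(f,u)$ derives RDC.

A *closed proof* is a proof with $\Gamma$ and $\Delta$ empty. Ilik's operators are the abbreviations

$$\mathsf{reset}_T\,p:=\#_T\,\mathsf{ans}_T\,p,\qquad\mathsf{shift}_T\,k.p:=\mathcal S_Tk.\,\mathsf{ans}_T\,p .$$

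### Reduction

A *pure context* $P$ is a possibly empty composition of the *frames*

$$\begin{gathered}\square\,e,\quad V\,\square,\quad K(\vec V,\square,\vec e),\quad\mathsf{let}\,(x,y)=\square\ \mathsf{in}\ e,\quad\mathsf{case}(\square,x.e,y.e'),\\
\mathsf{rec}(\square,e,e'),\quad\mathsf{subst}(\square,e),\quad\mathsf{efq}\,\square,\quad\mathsf{ans}_T\,\square .\end{gathered}$$

A *simple focus* is an application $VW$, or one of the last six frames filled with a value. A *focus* is a simple focus or a term beginning with $\#$, $\mathcal S$ or $\nu$. By induction on terms, every non-value is uniquely of the form $P[r]$ with $r$ a focus.

Define inductively when a term *needs* a variable $z$:

- $P[z\,n]$ needs $z$ if $n$ is a numeral;
- $P[\#_Te]$ needs $z$ if $e$ does;
- $\nu_\theta(f,u).e$ needs $z$ if $e$ does and $z\ne f,u$.

Here $\theta$ abbreviates a triple of values. Reduction is given by the following rules, with no further closure under contexts. Bound variables are renamed to avoid capture.

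$$\begin{array}{lll}
\text{(pure)}&P[r]\to P[r']&\text{if }r\rhd r'\\
\text{(shift)}&P[\mathcal S_Tk.c]\to c[(\lambda a.\#_TP[a])/k]\\
(\text{in}\#)&P[\#_Tc]\to P[\#_Tc']&\text{if }c\to c'\\
\text{(catch)}&P[\#_T\,\mathsf{ans}_UD]\to P[D]&\text{if }T=U\\
\text{(pass)}&P[\#_T\,\mathsf{ans}_UD]\to\mathsf{ans}_UD&\text{if }T\ne U\\
\text{(lift)}&P[\nu_\theta(f,u).e]\to\nu_\theta(f,u).P[e]&\text{if }P\ne\square\\
(\text{in}\nu)&\nu_\theta(f,u).e\to\nu_\theta(f,u).e'&\text{if }e\to e'\\
\text{(drop)}&\nu_\theta(f,u).\mathsf{ans}_TD\to\mathsf{ans}_TD
\end{array}$$

Finally, if $e$ needs $f$ or $u$, the rule (unfold) computes one more entry of the sequence:

$$\nu_{t,b,h}(f,u).e\ \to\ \mathsf{let}\,(y,z)=h\,t\,b\ \mathsf{in}\ \mathsf{let}\,(b',a)=z\ \mathsf{in}\ \nu_{y,b',h}(f,u).\,e[(y::f)/f,\ (a::u)/u].$$

By unique decomposition and induction, a term needs at most one variable, and a term that needs a variable has no reduct. It follows that reduction is deterministic. It is computable because conversion is decidable.

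The rules give

$$\mathsf{reset}_TP[\mathsf{shift}_Tk.p]\to\mathsf{reset}_T\,p[(\lambda a.\mathsf{reset}_TP[a])/k],\qquad\mathsf{reset}_TD\to D .$$

These are Ilik's rules, since closed values of Σ-type are data.

**Remark.** The usual multi-prompt semantics [16] removes the whole context up to the matching delimiter. It is unsound for these typing rules. With $T:=(0=0)$ and $U:=T\wedge T$, it takes the closed proof

$$\mathsf{reset}_T\,\pi_1\big(\mathsf{reset}_U\,\mathsf{shift}_Tk.\,\mathsf{shift}_Ul.(\mathsf{refl},\mathsf{refl})\big)$$

to the ill-typed term $\mathsf{reset}_T\,\mathsf{shift}_Ul.(\mathsf{refl},\mathsf{refl})$. Our rules evaluate this proof to $\mathsf{refl}$.

## 3. What the calculus proves

Let H be the fragment without commands or control rules. This is $\mathrm{HA}^\omega+\mathrm{RDC}$ over our signature, without extensionality. Let C be H with classical logic.

**Proposition 1.**

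(a) If $\Delta\neq\emptyset$, then $\Gamma\vdash_\Delta A$ is derivable iff C derives $A$ from $\Gamma$ and $\{\neg T:T\in\Delta\}$.

(b) $\Gamma\vdash_\emptyset A$ is derivable iff $\mathrm H+\mathrm{DNS}+\mathrm{MP}$ derives $A$ from $\Gamma$.

*Proof.* (a) The forward direction holds for every $\Delta$, by induction on derivations, reading $\mathsf{cmd}$ as $\bot$. The rule for $\mathsf{ans}$ is negation elimination, and the rule for $\#$ is proof by contradiction. For $\mathcal S$, assuming $\neg A$ gives $A\to T$ and hence $\bot$, so $A$ follows.

Conversely, for each $T\in\Delta$ we have

$$\lambda b.\mathsf{shift}_Tk.b:\neg T,\qquad\lambda a.\mathsf{shift}_Tk.\,\mathsf{efq}\big(a(\lambda b.\mathsf{shift}_Tl.\,kb)\big):\neg\neg A\to A,$$

and all rules of H are available under $\Delta$.

(b) MP and $\mathrm{DNS}_T$ have the proofs

$$\lambda a.\mathsf{reset}_T\,\mathsf{efq}\big(a(\lambda b.\mathsf{shift}_Tk.b)\big),\qquad\lambda a.\lambda b.\mathsf{reset}_T\,b(\lambda x.\mathsf{shift}_Tk.\,a\,x\,k),$$

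as in [1]. DNS is $\mathrm{DNS}_\bot$.

For the forward direction, use induction on derivations with empty annotation. The only new case concludes $\#_Tc:T$. By the first paragraph, C derives $T$ from $\Gamma$. So H derives $X\to T$ from $\Gamma$, where $X$ is a finite conjunction of universal closures of instances of excluded middle. DNS proves $\neg\neg X$. Hence we get $\neg\neg T$, and MP gives $T$. ∎

If C proves $\forall x\,T(x)$, then (a) gives $x:N\vdash_{\{T(x)\}}p:T(x)$. Then $\lambda x.\mathsf{reset}_{T(x)}p$ is a closed proof of the same sentence.

For countable choice, assume $\forall n\exists y^\rho A(n,y)$ and obtain some $y_0:\rho$. Apply RDC at sort $N\times\rho$, with trivial $B$, starting point $t=(0,y_0)$, and the relation

$$\pi_1x'=\mathsf s(\pi_1x)\ \wedge\ A(\pi_1x,\pi_2x').$$

Induction gives $\pi_1((t::f)\,n)=n$, so $\lambda n.\pi_2(fn)$ is a choice function. This proves part 1 of the Main Theorem.

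## 4. Subject reduction and progress

**Lemma 2.**

(a) Typing is preserved by enlarging $\Gamma$ and $\Delta$. It is also preserved by substituting a value of the right sort or type for a variable throughout a judgment.

(b) The typing of a value of Σ-type does not depend on $\Delta$. For data it does not depend on $\Gamma$ either, provided the type remains well formed.

(c) Suppose $\Gamma\vdash_\Delta P[e]:J$. Then one of the following holds.

- The term $e$ is an individual, and can be replaced by any convertible individual.
- There is $J_0$ with $\Gamma\vdash_\Delta e:J_0$ such that, for all $\Gamma'\supseteq\Gamma$, if $\Gamma'\vdash_\Delta e'\!:J_0$ then $\Gamma'\vdash_\Delta P[e']:J$. Moreover, $J_0$ is a formula unless $P=\square$.

*Proof.* (a) Induct on derivations. Substitution preserves values, conversion, Σ-formulas and membership in $\Delta$. It may identify two members of $\Delta$, but no typing rule requires them to be distinct.

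(b) Such a value is typed using only variables, first-order constructors, and the introduction rules for $=,\wedge,\vee,\exists$. For data, no variables are used.

(c) Induct on $P$. No frame binds a variable at its hole, changes $\Delta$, or accepts a command. If the hole lies inside an individual $t$, the replacement gives a convertible $t'$, and $A(t)$ and $A(t')$ are the same formula. ∎

A *state* is a derivable judgment $\Gamma\vdash_\Delta e:J$ with $J=\mathsf{cmd}$ or $\Delta=\emptyset$. Closed proofs are states.

**Theorem 3 (Subject reduction).** If $\Gamma\vdash_\Delta e:J$ is a state and $e\to e'$, then $\Gamma\vdash_\Delta e':J$.

*Proof.* Induct on the derivation of $e\to e'$, using Lemma 2(c) for the context $P$.

*(pure).* A contraction of an individual is a conversion. For proofs, the cases $\lambda$, $\mathsf{let}$ and $\mathsf{case}$ follow from Lemma 2(a). The cases $\mathsf{rec}$ and $::$ follow directly from their typing rules. For $\mathsf{subst}$, the typing $\mathsf{refl}:t=t'$ forces $t$ and $t'$ to be convertible, so $A(t)=A(t')$.

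*(shift).* Here $T\in\Delta$, so $J=\mathsf{cmd}$. Let $A$ be the type of the focus. Then $\Gamma,a:A\vdash_\Delta P[a]:\mathsf{cmd}$. Since $\Delta\cup\{T\}=\Delta$, we obtain $\Gamma\vdash_\Delta\lambda a.\#_TP[a]:A\to T$. Substitute this value for $k$.

*(in#), (inν).* The body is a state, so the induction hypothesis applies.

*(catch).* Lemma 2(b) gives $\Gamma\vdash_\Delta D:T$.

*(pass).* We have $U\in\Delta\cup\{T\}$ and $U\ne T$. So $U\in\Delta$ and $J=\mathsf{cmd}$. Apply Lemma 2(b).

*(lift).* Apply Lemma 2(c) with $\Gamma'=\Gamma,f,u$, and then the choice rule.

*(drop).* Since $T\in\Delta$, the formula $T$ is well formed in $\Gamma$. Apply Lemma 2(b).

*(unfold).* The two lets supply $y:\rho$, $b':B(y)$ and $a:A(t,y)$. The new binder supplies $f$ and $u:\forall n\,A((y::f)n,fn)$. After substituting $y::f$ for the old $f$, the old $u$ has type $\forall n\,E(n)$, where

$$E(n):=A\big((t::y::f)\,n,\ (y::f)\,n\big).$$

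By conversion, $E(0)=A(t,y)$ and $E(\mathsf sn)=A((y::f)n,fn)$. Therefore $a::u$ has type $\forall n\,E(n)$. Neither $\Delta$ nor $J$ contains $f$, so Lemma 2(a) types the new body at $J$. ∎

A *stream context* declares only variables of sorts $N\to\rho$ or of types $\forall n^NA$. A *result* is a term of the form $R::=V\mid\nu_\theta(f,u).R$. A state is *final* if it is a result and $J$ is a formula, or if it is $\mathsf{ans}_TD$ and $J=\mathsf{cmd}$.

**Theorem 4 (Progress).** A state in a stream context $\Gamma$ reduces, needs a variable of $\Gamma$, or is final.

*Proof.* Inspection of the rules gives the following forms for values in a stream context.

- A value of base sort or Σ-type is data. At sort $N$ it is a numeral.
- A value of product sort, or of conjunctive or existential type, is a pair. One of disjunctive type is an injection.
- A value proving an equation is $\mathsf{refl}$. No value proves $\bot$.
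- In a well-typed application $VW$, either $V$ is an abstraction, or $W$ is a numeral and $V$ is a variable or a $::$-term.

Now induct on the term. A value is final. Otherwise write the term as $P[r]$.

If $r=\mathsf{ans}_TV$, then $P=\square$ by Lemma 2(c), and $V$ is data, so the state is final. By the list above, any other simple focus contracts or has the form $z\,n$. If $r$ begins with $\mathcal S$, then (shift) applies.

If $r=\#_Tc$, apply the induction hypothesis to $c$. If $c$ reduces or needs a variable, so does $P[r]$. If $c$ is final, then (catch) or (pass) applies.

Let $r=\nu_\theta(f,u).e_0$. If $P\ne\square$, then (lift) applies. Otherwise apply the induction hypothesis to $e_0$ in the stream context $\Gamma,f,u$. If $e_0$ reduces, use (inν). If it needs $f$ or $u$, use (unfold). If it needs another variable, so does $r$. If it is final, then either (drop) applies or $r$ is a result. ∎

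## 5. Termination

### Erasure and infinite streams

Erase all formula subscripts, and allow both (catch) and (pass) without their side conditions. Reduction becomes nondeterministic, and each original step gives an erased step.

Also enlarge the inductive definition of terms by one clause. If $V_0,V_1,\dots$ are closed values, then the infinite tree

$$V_0::(V_1::(V_2::\cdots))$$

is a closed value, called a *stream*. Terms are compared as trees, so a stream is literally its head joined by $::$ to its tail. Data remain finite, and unique decomposition still holds because streams are values. Throughout this section, terms belong to this enlarged erased language.

**Lemma 5.** Let $\gamma$ substitute values for variables.

(a) If $e\to e'$, then $e\gamma\to e'\gamma$.

(b) If $e$ needs $z$, then $e$ has no reduct. If moreover $\gamma(z)$ has the form $V::W$, then $e\gamma$ has a reduct.

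*Proof.* (a) Induct on the step. Substitution preserves values, frames, data and contractions. It also preserves needing a variable that it leaves unchanged, which covers (unfold).

(b) The first assertion follows from unique decomposition, as in §2. For the second, induct on the definition of "needs". The focus $z\,n$ becomes the redex $(V::W)\,n$, and the other two clauses use (in#) and (inν). ∎

### Reducibility

Let SN be the set of closed terms with no infinite reduction sequence. **Stuck terms belong to SN.** This does no harm, since progress has been proved separately.

Map sorts and formulas to simple types $\tau::=o\mid\tau\times\tau\mid\tau+\tau\mid\tau\to\tau$. Base sorts and atoms go to $o$. The connectives $\wedge,\vee,\to$ go to $\times,+,\to$, and

$$|\forall x^\rho A|=|\rho|\to|A|,\qquad|\exists x^\rho A|=|\rho|\times|A| .$$

Put $|\mathsf{cmd}|=\mathsf{cmd}$. The map is invariant under conversion and substitution.

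By induction on $\tau$ define a set $\mathcal V_\tau$ of closed values, a set $\mathcal K_\tau$ of closed pure contexts, and a relation $e\Vdash\tau$ on closed terms:

$$\begin{aligned}
\mathcal V_o&=\mathrm{Data},\\
\mathcal V_{\sigma\times\tau}&=\mathrm{Data}\cup\{(V,W):V\in\mathcal V_\sigma,\ W\in\mathcal V_\tau\},\\
\mathcal V_{\tau_1+\tau_2}&=\mathrm{Data}\cup\{\iota_iV:V\in\mathcal V_{\tau_i},\ i=1,2\},\\
\mathcal V_{\sigma\to\tau}&=\{V:VW\Vdash\tau\text{ for all }W\in\mathcal V_\sigma\},\\
\mathcal K_\tau&=\{P:P[V]\in\mathrm{SN}\text{ for all }V\in\mathcal V_\tau\},\\
e\Vdash\tau&\iff P[e]\in\mathrm{SN}\text{ for all }P\in\mathcal K_\tau .
\end{aligned}$$

Put $\mathcal K_{\mathsf{cmd}}=\{\square\}$, so that $e\Vdash\mathsf{cmd}$ means $e\in\mathrm{SN}$. Let $\kappa$ range over simple types and $\mathsf{cmd}$. Clearly $V\in\mathcal V_\tau$ implies $V\Vdash\tau$.

**Lemma 6.**

(a) Let $r$ be a closed simple focus. If $r$ has no contractum, or if $r\rhd r'\Vdash\kappa$, then $r\Vdash\kappa$.

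(b) Let $F$ be a closed frame. If $e\Vdash\tau$, and $F[V]\Vdash\kappa$ for all $V\in\mathcal V_\tau$, then $F[e]\Vdash\kappa$.

(c) $\mathrm{Data}\subseteq\mathcal V_\tau$ for every $\tau$. Consequently, every pair in $\mathcal V_{\sigma\times\tau}$ has components in $\mathcal V_\sigma$ and $\mathcal V_\tau$, and likewise for injections.

(d) If $V\in\mathcal V_\tau$ and $W\in\mathcal V_{o\to\tau}$, then $V::W\in\mathcal V_{o\to\tau}$. Every stream with entries in $\mathcal V_\tau$ lies in $\mathcal V_{o\to\tau}$.

(e) If $c\in\mathrm{SN}$, then $\#c\Vdash\tau$ for every simple type $\tau$.

*Proof.* (a) The only possible reduct of $P[r]$ is $P[r']$.

(b) If $P\in\mathcal K_\kappa$, then $P[F]\in\mathcal K_\tau$.

(c) Only arrow types need an argument. An application $DW$ has no contractum, so (a) applies.

(d) The term $(V::W)D$ contracts to $V$ if $D=0$, contracts to $WD'$ if $D=\mathsf sD'$, and otherwise has no contractum. So (a) proves the first assertion. The second follows in the same way, by induction on $D$ simultaneously for all streams.

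(e) Fix $P\in\mathcal K_\tau$, and induct along reduction from $c$. A reduct of $P[\#c]$ has one of three forms. The term $P[\#c']$, with $c\to c'$, is in SN by induction. The term $P[D]$ is in SN by (c). The term $\mathsf{ans}\,D$ has no reduct. ∎

### The choice lemma

Fix simple types $\rho,\alpha,\beta$. For a term $e$ with at most $f,u$ free, write $e[\xi,\eta]$ for $e[\xi/f,\eta/u]$. Call $e$ *safe* if $e[\xi,\eta]\in\mathrm{SN}$ for all streams $\xi$ with entries in $\mathcal V_\rho$ and $\eta$ with entries in $\mathcal V_\alpha$.

**Lemma 7.** Let $h\in\mathcal V_{\rho\to(\beta\to\rho\times(\beta\times\alpha))}$, $t\in\mathcal V_\rho$ and $b\in\mathcal V_\beta$. If $e$ is safe, then $\nu_{t,b,h}(f,u).e\in\mathrm{SN}$.

*Proof.* Fix $h$ and write $M(t,b,e)$ for this term. Call $(t,b,e)$ *bad* if it satisfies the hypotheses but $M(t,b,e)\notin\mathrm{SN}$.

**Claim.** If $(t,b,e)$ is bad, then there are $e'$, $t'$, $b'$ and $a\in\mathcal V_\alpha$ such that $e\to^*e'$, the term $e'$ needs $f$ or $u$, and $(t',b',e'[t'::f,\ a::u])$ is bad.

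Take an infinite reduction of $M(t,b,e)$. If all its steps were (inν), then $e$ would have an infinite reduction. By Lemma 5(a), so would $e[\zeta,\zeta]$ for $\zeta=0::0::\cdots$. This contradicts safety, by Lemma 6(c).

The first step that is not (inν) cannot be (drop), because $\mathsf{ans}\,D$ has no reduct. So it is (unfold), applied to a body $e'$ with $e\to^*e'$ that needs $f$ or $u$. Thus $Q[h\,t\,b]\notin\mathrm{SN}$, where

$$Q:=\mathsf{let}\,(y,z)=\square\ \mathsf{in}\ \mathsf{let}\,(v,w)=z\ \mathsf{in}\ M(y,v,e'[y::f,\ w::u]).$$

By Lemma 6(b), $h\,t\,b\Vdash\rho\times(\beta\times\alpha)$. Hence $Q\notin\mathcal K_{\rho\times(\beta\times\alpha)}$. So $Q[V]\notin\mathrm{SN}$ for some $V\in\mathcal V_{\rho\times(\beta\times\alpha)}$.

Neither let can get stuck, so $V=(t',(b',a))$. By Lemma 6(c), $t'\in\mathcal V_\rho$, $b'\in\mathcal V_\beta$ and $a\in\mathcal V_\alpha$. The first two steps from $Q[V]$ are forced, and they lead to $M(t',b',e'[t'::f,\ a::u])$. This term is therefore not in SN.

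Its body is safe. Indeed, its instance at streams $\xi,\eta$ is $e'[t'::\xi,\ a::\eta]$, which is reached by reduction from $e[t'::\xi,\ a::\eta]\in\mathrm{SN}$. This proves the claim.

Now suppose $(t_0,b_0,e_0)$ is bad. Iterating the claim gives bad triples $(t_i,b_i,e_i)$, values $a_{i+1}\in\mathcal V_\alpha$, and terms $e_i'$ needing $f$ or $u$, with

$$e_i\to^*e_i',\qquad e_{i+1}=e_i'[t_{i+1}::f,\ a_{i+1}::u].$$

By Lemma 5(b), $e_{i+1}$ has a reduct and $e'_{i+1}$ has none. So for $i\ge1$ the reduction $e_i\to^*e_i'$ has at least one step.

Form the streams $\xi_i=t_{i+1}::t_{i+2}::\cdots$ and $\eta_i=a_{i+1}::a_{i+2}::\cdots$. By Lemma 5(a),

$$e_i[\xi_i,\eta_i]\ \to^*\ e_i'[\xi_i,\eta_i]\ =\ e_{i+1}[\xi_{i+1},\eta_{i+1}],$$

with at least one step for each $i\ge1$. Concatenating gives an infinite reduction of $e_0[\xi_0,\eta_0]$. This contradicts the safety of $e_0$. ∎

### Adequacy

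Call $\gamma$ *adequate for* $\Gamma$ if it sends each variable declared with sort or type $X$ into $\mathcal V_{|X|}$.

**Theorem 8.** If $\Gamma\vdash_\Delta e:J$ and $\gamma$ is adequate for $\Gamma$, then $e\gamma\Vdash|J|$. If $e$ is a value, then $e\gamma\in\mathcal V_{|J|}$. The same holds for individuals and their sorts.

*Proof.* Induct on the derivation. We suppress $\gamma$ where possible. By Lemma 6(b) and the induction hypothesis, subterms in frame positions may be replaced, from left to right, by members of the corresponding sets $\mathcal V$.

*Variables, constructors, application.* These follow from the definitions, and from Lemma 6(d) for $::$.

*Abstraction.* We have $(\lambda x.e)V\rhd e[V/x]$. Apply the induction hypothesis with $\gamma$ extended by $V$, and then Lemma 6(a).

*Let and case.* Either the focus has no contractum, or it contracts to an adequate instance of a branch, by Lemma 6(c). Apply Lemma 6(a).

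*Subst, efq, ans.* Apply Lemma 6(a). For $\mathsf{subst}$, note that $|A(t)|=|A(t')|$.

*Recursion.* We have $p\Vdash\tau$ and $q\Vdash o\to(\tau\to\tau)$. Prove $\mathsf{rec}(D,p,q)\Vdash\tau$ by induction on $D$. Its contractum, if any, is $p$ or $q\,D'\,\mathsf{rec}(D',p,q)$ with $D=\mathsf sD'$. Use the application case and Lemma 6(a).

*Delimiter.* The induction hypothesis gives $c\in\mathrm{SN}$. Apply Lemma 6(e).

*Shift.* Let $P\in\mathcal K_{|A|}$, and put $W=\lambda a.\#P[a]$. For $V\in\mathcal V_{|A|}$ we have $P[V]\in\mathrm{SN}$, so $\#P[V]\Vdash|T|$ by Lemma 6(e). Hence $W\in\mathcal V_{|A\to T|}$. The induction hypothesis gives $c[W/k]\in\mathrm{SN}$, and this is the only reduct of $P[\mathcal Sk.c]$.

*Choice.* Let $P\in\mathcal K_{|J|}$. Since $t,b,h$ are values, the induction hypothesis puts them in the sets required by Lemma 7, with $\alpha=|A|$ and $\beta=|B|$. By Lemma 6(d) and the induction hypothesis for the body $e$, the term $P[e]$ is safe. So $\nu_{t,b,h}(f,u).P[e]\in\mathrm{SN}$ by Lemma 7. This term either equals $P[\nu_{t,b,h}(f,u).e]$ or is its only reduct. ∎

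**Corollary 9 (Termination).** No well-typed term has an infinite reduction.

*Proof.* Let $\gamma$ send every variable to $0$. It is adequate by Lemma 6(c). Values have no reducts, so $\square\in\mathcal K_{|J|}$, and therefore $e\gamma\in\mathrm{SN}$. By erasure and Lemma 5(a), an infinite reduction of $e$ would give one of $e\gamma$. ∎

This completes part 2 of the Main Theorem.

## 6. Extracting witnesses

**Proof of part 3.** By Theorems 3 and 4 and Corollary 9, a closed proof evaluates to a result $L[V]$ of the same formula. Here $L$ is a list of $\nu$-binders, and $V$ is typed in the stream context that they declare.

If the formula is $A_1\vee A_2$, then $V=\iota_iW$. Reapplying the choice rules shows that $L[W]$ is a closed proof of $A_i$.

If the formula is $\exists x\,A(x)$ with $x$ of base sort, then $V=(d,W)$ with $d$ data. In particular, $d$ contains no variable bound by $L$. So $L[W]$ is a closed proof of $A(d)$. ∎

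**Proof of part 4.** Let $p$ be the given proof. For $\sigma=(m_1,\dots,m_l)$ write $\sigma*g$ for $m_1::\dots::m_l::g$. We build the tree together with states

$$g:N\to N\ \vdash_\emptyset\ e_\sigma:\exists n\,A(\sigma*g,n),$$

starting with $e_{()}=p\,g$.

Evaluate $e_\sigma$. By Corollary 9 this stops at some $e'_\sigma$. By Theorems 3 and 4 there are two cases.

- The term $e'_\sigma$ is a result $L[(n,W)]$ with $n$ a numeral. Make $\sigma$ a leaf. Then $\lambda g.L[W]$ is a closed proof of $\forall g\,A(\sigma*g,n)$.
- The term $e'_\sigma$ needs $g$. Give $\sigma$ all successors $\sigma m$, and put $e_{\sigma m}=e'_\sigma[(m::g)/g]$. This has the required type by Lemma 2(a).

The tree is computable. Suppose it has an infinite path $m_1,m_2,\dots$. Put $\sigma_i=(m_1,\dots,m_i)$ and $\xi_i=m_{i+1}::m_{i+2}::\cdots$. After erasure, Lemma 5 gives

$$e_{\sigma_i}[\xi_i/g]\ \to^*\ e'_{\sigma_i}[\xi_i/g]\ =\ e_{\sigma_{i+1}}[\xi_{i+1}/g],$$

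with at least one step for each $i\ge1$. So $p\,\xi_0\notin\mathrm{SN}$. But $\xi_0\in\mathcal V_{o\to o}$ by Lemma 6(d), which contradicts Theorem 8. ∎

DNS contradicts Brouwer's continuity *principle* [1, §5.5]. Part 4 shows that the calculus nevertheless obeys a continuity *rule*.

**The context-annotated $\mathrm{MQC}^+$.** Restrict the calculus to the sort $I$, predicate atoms, the rules of minimal logic, and the control rules, with every command of the form $\mathsf{ans}_Up$. The proof of Theorem 3 stays inside this fragment, so parts 2 and 3 hold for it.

The fragment proves exactly what minimal logic proves with $\mathsf{reset}$ and $\mathsf{shift}$ over a context $\Delta$. To see this, replace $\#_T\mathsf{ans}_Up$ by $\mathsf{reset}_T\,\mathsf{shift}_Ul.p$, and replace $\mathcal S_Tk.\mathsf{ans}_Up$ by $\mathsf{shift}_Tk.\mathsf{shift}_Ul.p$, with $l$ fresh. By Lemma 2(b), subject reduction also holds if (catch) and (pass) are allowed on open values, as the reset rule is in [1]. This answers the question of [1, §5.3].

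## 7. Limits of the theorem

Two restrictions in the Main Theorem cannot simply be dropped. Both arguments are standard.

**Answer formulas cannot contain arbitrary universal quantifiers.** Suppose we also allow answer formulas $\forall n\,(t_0=0)\vee\forall n\,(t_1=0)$. The proof of Proposition 1(a) is unchanged. So the extended system proves only true arithmetical sentences, and it proves every theorem of C of that shape.

Let $X_i$, for $i=0,1$, be the set of $m$ such that machine $m$ outputs $i$ on input $m$. These sets are provably disjoint and recursively inseparable. For each $m$, the extended system proves $m\notin X_0\vee m\notin X_1$. If it had the disjunction property, searching for a proof of a disjunct would separate $X_0$ and $X_1$ recursively.

**Witnesses of sort $N\to N$ need not be closed individuals.** Enumerate the closed individuals $t_m:N\to N$, and let $d(m)$ be one more than the value of $t_m\,m$. Second-order arithmetic proves normalisation of System T, so C proves that $d$ is total. By part 1 and countable choice, $\mathrm{DC}^+$ proves that some $g:N\to N$ agrees with $d$. No closed individual does.

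Finally, reduction here does not go under $\lambda$, just as in [1]. I make no claim about full normalisation, or about choice over a higher-type domain.
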